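\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ff}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title[Partial Differential Resultants]{Generic Partial Differential Systems and the Existence of Partial Differential Resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first relate the relations among generic linear partial differential operators to the points at which their matrix of full symbols loses rank. We then decide when $n+1$ generic partial differential polynomials in $n$ unknowns have a resultant, for arbitrary staircases of derivatives. The resultant exists if and only if at most one derivation is left after the unknowns determined by algebraic equations have been removed. In particular, with two or more derivations, dense generic polynomials have a resultant exactly when at most one of them has positive order. Whenever the resultant fails to exist, Jacobi's order bound fails for every nonzero element of the elimination ideal.
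\end{abstract}

\maketitle

\section{Introduction}

Macaulay's tract on modular systems \cite{macaulay} starts from a fact which, in present-day language, can be put as follows:
\begin{quote}
For $n+1$ general polynomials in $n$ unknowns there is one irreducible polynomial in the coefficients, the resultant, which divides every relation obtained by eliminating the unknowns.
\end{quote}
\noindent
Because a single polynomial carries all the information, one can ask for its degree, its factorization and its expression by determinants. These questions make up a large part of elimination theory \cite{GKZ}.

In the differential algebra of Ritt and Kolchin \cite{kolchin,ritt}, the role of a principal prime ideal is played by the general component of an irreducible differential polynomial. A differential resultant should therefore be a differential polynomial in the coefficients whose general component is the whole elimination ideal.

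With one derivation such a theory is available. After work of Chardin on operators \cite{chardin} and of Carr\`a Ferro on nonlinear equations \cite{CF97}, Gao, Li and Yuan \cite{GLY} proved that $n+1$ generic ordinary differential polynomials in $n$ unknowns always have a resultant. Li, Yuan and Gao \cite{LYG} extended this to sparse systems and bounded the order of the resultant by Jacobi numbers. Rueda \cite{rueda} gave determinantal formulas for linear sparse systems. See \cite{LY} for a survey.

Much less is known with several derivations. Determinantal constructions for linear partial differential operators were proposed by Carr\`a Ferro \cite{CF94} and by Kasman and Previato \cite{KP}. Closest to the present paper is Li's work on partial differential Chow forms \cite{li}, where a fixed differential variety is cut by generic hyperplanes of order zero. Li applied a numerical criterion of Kolchin to obtain a sufficient condition for the elimination ideal to be a general component, and gave a special variety for which it is not. To our knowledge, the basic question about resultants has remained open: do $n+1$ generic partial differential polynomials in $n$ unknowns have a resultant, and if not always, then when?

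We answer this question. Each polynomial may involve its own finite set of derivatives, provided that with every derivative the set contains the lower ones from which it is derived. The monomials may be sparse, provided that each Newton polytope has full dimension. If some $k$ of the equations have order zero and involve only $k$ unknowns, we regard these unknowns as known and discard the $k$ equations. Repeating this leaves what we call the core of the system. We prove that \emph{the resultant exists if and only if at most one derivation occurs in the core} (Theorem \ref{th-main}). In all other cases the variety of consistent systems is not even a component of the zero set of one differential polynomial.

The proof rests on a statement about linear operators. After linearization, a resultant becomes a generator of the module of relations among the rows of a generic $(n+1)\times n$ matrix of differential operators. This module is stably free of rank one. It has been known since Webber \cite{webber} and Stafford \cite{stafford} that such modules over rings of differential operators need not be free. To decide freeness we use the semiclassical limit familiar from the theory of filtered rings. It shows that every relation produces a polynomial vanishing wherever the matrix of full symbols loses rank, and that a generator would produce a nonzero constant.

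Section 2 collects the facts we need. Section 3 treats generic linear operators. In section 4 we define the resultant and translate its existence into linear terms. Section 5 studies the rank of the symbol matrix, and section 6 contains the existence criterion and its consequences.

\section{Preliminaries}

Let $\ff$ be a field of characteristic $0$ with commuting derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$, where $m\geq1$. For $\alpha\in\mathbb N^m$ we write $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_m^{\alpha_m}$ and $|\alpha|=\alpha_1+\cdots+\alpha_m$. For a tuple $a$, let $a^{[t]}$ be the family of its derivatives of order at most $t$, and let $\ff\{a\}$ and $\ff\langle a\rangle$ be the $\Delta$-ring and the $\Delta$-field it generates. We put
$$B(t)=\binom{t+m}{m}.$$
A family is \emph{$\Delta$-independent} if all its derivatives are algebraically independent. A $\Delta$-field generated over $\Q$ by $q$ elements contains no $\Delta$-independent family of more than $q$ elements \cite[Chapter II]{kolchin}.

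\subsection{Kolchin polynomials and general components}

Let $\mathcal P\subset\ff\{z_1,\ldots,z_q\}$ be a prime $\Delta$-ideal with generic point $a$. Its \emph{Kolchin polynomial} $\omega_{\mathcal P}(t)$ equals the transcendence degree of $\ff(a^{[t]})$ over $\ff$ for large $t$.

The \emph{components} of a $\Delta$-polynomial $R$ are the minimal prime $\Delta$-ideals containing it. If $R$ is irreducible, exactly one of them contains no separant of $R$. This is the \emph{general component} $\sat(R)$. Every element of $\sat(R)$ of order at most $\ord(R)$ is divisible by $R$.

\begin{lemma}[{\cite[p.~160, Proposition 4]{kolchin}}]\label{lm-kolchin}
The ideal $\mathcal P$ is the general component of an irreducible $\Delta$-polynomial of order $s$ if and only if $\omega_{\mathcal P}(t)=qB(t)-B(t-s)$.
\end{lemma}

\begin{lemma}[{Component theorem, \cite[Chapter IV, \S14]{kolchin}}]\label{lm-ritt}
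Every component of a nonzero $\Delta$-polynomial is the general component of some irreducible $\Delta$-polynomial.
\end{lemma}

\subsection{Modules over rings of differential operators}

For a $\Delta$-field $E$, let $D=E[\Delta]$ be the ring of linear differential operators over $E$. It is a Noetherian domain. We write $D_t$ for the space of operators of order at most $t$. Modules are left modules, and elements of $D^n$ are rows.

Generators $e_j$ of a finitely generated module $M$ and integers $b_j$ define a filtration $M_t=\sum_jD_{t-b_j}e_j$. Any two such filtrations are contained in shifts of each other. Hence, if
$$\dim_EM_t=\mu\,\frac{t^{m-1}}{(m-1)!}+o(t^{m-1})$$
holds for one of them, it holds for all, and we then write $\mu(M)=\mu$. For an operator $P$, the number $\mu(D/DP)$ is defined exactly when $P\neq0$, and it equals $\ord(P)$.

If $K\subseteq E$ is a $\Delta$-subfield, the space of K\"ahler differentials $\Omega_{E/K}$ is a $D$-module with $\delta_k(da)=d(\delta_ka)$ \cite{johnson}. Elements of $E$ are algebraically independent over $K$ if and only if their differentials are linearly independent over $E$.

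\section{Relations among generic linear partial differential operators}

In this section we study the linear systems that will arise by linearization.

\begin{definition}
A \emph{staircase} is a finite set $A$ of derivatives of $y_1,\ldots,y_n$ such that $\delta^\alpha y_j\in A$ implies $\delta^\beta y_j\in A$ whenever $\beta\leq\alpha$ componentwise. A \emph{shape} is a family $\A=(A_0,\ldots,A_n)$ of staircases. For $I\subseteq\{0,\ldots,n\}$, put
$$V(I)=\{j: y_j\in A_i\text{ for some }i\in I\}.$$
We say that $\delta_k$ \emph{occurs} in $I$ if $\delta_ky_j\in A_i$ for some $i\in I$ and some $j$. The shape is \emph{essential} if $|V(I)|\geq|I|$ for every proper subset $I$ of $\{0,\ldots,n\}$.
\end{definition}

The last condition says that no proper subsystem is already overdetermined. It corresponds to the super essential systems of \cite{rueda}. \emph{All shapes below are essential.} We note that
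\begin{equation}\label{eq-hall}
\text{for }\emptyset\neq Z\subseteq\{1,\ldots,n\},\text{ at least $|Z|+1$ of the $A_i$ meet }\{y_j:j\in Z\}.
\end{equation}
Otherwise some $n+1-|Z|$ of the $A_i$ would involve at most $n-|Z|$ unknowns.

Let $h_{ij}$ be the highest order of a derivative of $y_j$ in $A_i$, with $h_{ij}=-\infty$ if there is none. The \emph{Jacobi numbers} of $\A$ are
$$J_i=\max_{\pi}\sum_{k\neq i}h_{k,\pi(k)}\qquad(i=0,\ldots,n),$$
where $\pi$ runs over the bijections from $\{0,\ldots,n\}\setminus\{i\}$ to $\{1,\ldots,n\}$. They are finite by Hall's marriage theorem.

Let $E$ be any $\Delta$-field containing a family $c=(c_{ij\alpha})$, indexed by the triples with $\delta^\alpha y_j\in A_i$, which is $\Delta$-independent over $\Q$. Define two $(n+1)\times n$ matrices $L$ and $\ell$ by
$$L_{ij}=\sum_\alpha c_{ij\alpha}\delta^\alpha\in D,\qquad
\ell_{ij}=\sum_\alpha c_{ij\alpha}\xi^\alpha\in S:=E[\xi_1,\ldots,\xi_m].$$
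We call $\ell$ the \emph{symbol matrix}; it retains the terms of all orders. Let $L_i$ be the $i$-th row of $L$, and let $\chi_i$ be $(-1)^i$ times the minor of $\ell$ omitting row $i$. Then $\chi=(\chi_0,\ldots,\chi_n)$ satisfies $\chi\ell=0$. The terms in the expansion of a minor involve distinct monomials in $c$, so no cancellation occurs and
\begin{equation}\label{eq-deg}
\deg\chi_i=J_i .
\end{equation}
The two objects to be compared are
$$N=\{P\in D^{n+1}:PL=0\},\qquad W=\{\xi\in\overline E^{\,m}:\operatorname{rank}\ell(\xi)<n\}.$$

\begin{lemma}\label{lm-unimodular}
\begin{enumerate}
\item[1)] The rows of $L$ generate $D^n$.
\item[2)] Every component of $W$ has codimension at least $2$, and every $p\in S^{n+1}$ with $p\ell=0$ has the form $g\chi$ with $g\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|c|$ denote the number of coefficients.

1) Suppose $C=D^n/D^{n+1}L$ is nonzero. The derivations extend to the symmetric algebra of the $E$-vector space $C$, and then to its field of fractions. In this $\Delta$-field the classes $z_1,\ldots,z_n$ of the standard basis vectors satisfy
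$$\sum_{j,\alpha}c_{ij\alpha}\delta^\alpha z_j=0\qquad(i=0,\ldots,n),$$
and $Z=\{j:z_j\neq0\}$ is nonempty. By \eqref{eq-hall}, at least $|Z|+1$ of these equations contain a term $c_{ij0}z_j$ with $j\in Z$. Solve each of them for one such coefficient $c_{ij0}$. Then $\Q\langle c,z\rangle$ is generated by the remaining coefficients and the nonzero $z_j$, hence by at most $|c|-1$ elements. This contradicts the independence of $c$.

2) The variety $W$ is defined over $\Q(c)$. Let $\xi$ be a point of it in any extension field, and choose $z$ with $\ell(\xi)z=0$ and with one coordinate equal to $1$. Let $Z$ be the support of $z$. Solving for $|Z|+1$ coefficients as before, we see that the field $\Q(c,\xi,z)$ is generated by
$$|c|-(|Z|+1)+m+(|Z|-1)=|c|+m-2$$
elements. So $\xi$ has transcendence degree at most $m-2$ over $\Q(c)$. It follows that the $\chi_i$ have no common factor. Since $\ell$ has rank $n$ over the field of fractions of $S$, any $p$ with $p\ell=0$ is a rational multiple of $\chi$, and therefore a polynomial multiple.
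\end{proof}

The first assertion of the next lemma is Jacobi's bound for a generic linear system; compare \cite{KMP}. We include the short proof.

\begin{lemma}\label{lm-jacobi}
Let $M_i=D^n/\sum_{k\neq i}DL_k$. Then $\mu(M_i)=J_i$. If $N$ is generated by one row $P=(P_0,\ldots,P_n)$, then $\ord(P_i)=J_i$ for every $i$.
\end{lemma}

\begin{proof}
By Egerv\'ary's duality theorem for perfect matchings \cite[Chapter 17]{schrijver}, there are integers $a_k$ $(k\neq i)$ and $b_j$ with
$$h_{kj}\leq a_k-b_j,\qquad \sum_{k\neq i}a_k-\sum_jb_j=J_i .$$
Filter $D^n$ by giving the $j$-th basis vector degree $b_j$. Then $L_k$ has degree at most $a_k$. The parts of degree $a_k$ of these rows form a square matrix over $S$. Up to sign, its determinant is the part of degree $J_i$ of $\chi_i$, which is nonzero by \eqref{eq-deg}. So $\sum_{k\ne i} Q_kL_k$ has degree exactly $\max_k(\ord(Q_k)+a_k)$. For large $t$ this gives
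$$\dim_E(M_i)_t=\sum_jB(t-b_j)-\sum_{k\neq i}B(t-a_k),$$
whence $\mu(M_i)=J_i$. If $N=DP$, then $D^n\cong D^{n+1}/DP$ by Lemma \ref{lm-unimodular}, with $L_k$ corresponding to the $k$-th basis vector. Thus $M_i\cong D/DP_i$, and $\ord(P_i)=J_i$.
\end{proof}

The following theorem is the source of all our nonexistence results.

\begin{theorem}\label{th-limit}
Let $e\geq0$, and suppose that $N$ contains a nonzero row $P$ with $\ord(P_i)\leq J_i+e$ for all $i$. Then some nonzero polynomial in $S$ of degree at most $e$ vanishes on $W$.
\end{theorem}

\begin{proof}
Adjoin to $E$ a transcendental constant $\hbar$, and put $\partial_k=\hbar\delta_k$. The local ring $\mathcal O=E[\hbar]_{(\hbar)}$ is stable under $\Delta$, and $\partial_ka=a\partial_k+\hbar\delta_k(a)$ for $a\in\mathcal O$. Hence
$$\Lambda=\bigoplus_\alpha\mathcal O\,\partial^\alpha$$
is a ring in which $\hbar$ is central, and
$$\Lambda[\hbar^{-1}]=E(\hbar)[\Delta],\qquad \Lambda/\hbar\Lambda=S,$$
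where $\partial_k$ reduces to $\xi_k$. Let $L'$ be the matrix with entries $\sum_\alpha c_{ij\alpha}\partial^\alpha$. It reduces to $\ell$ modulo $\hbar$. Its coefficients $c'_{ij\alpha}=\hbar^{|\alpha|}c_{ij\alpha}$ are again $\Delta$-independent over $\Q$.

With the orders of the $P_i$ bounded, $PL=0$ is a homogeneous linear system over $\Q\langle c\rangle$ for the coefficients of $P$. So we may take $P$ over $\Q\langle c\rangle$. Applying the isomorphism $\Q\langle c\rangle\cong\Q\langle c'\rangle$, we get a nonzero row $P'$ with $P'L'=0$ and the same order bounds. Multiply it by a power of $\hbar$ so that it lies in $\Lambda^{n+1}$ and has nonzero reduction $p$. Then $p\ell=0$ and $\deg p_i\leq J_i+e$. By Lemma \ref{lm-unimodular} and \eqref{eq-deg},
$$p=g\chi,\qquad 0\neq g\in S,\qquad \deg g\leq e .$$
Choose $G\in\Lambda$ reducing to $g$, and let $C=\Lambda^n/\Lambda^{n+1}L'$.

We claim that $G$ kills every element of $C$ that is killed by $\hbar$. Suppose $\hbar v=QL'$ with $v\in\Lambda^n$ and $Q\in\Lambda^{n+1}$. The reduction of $Q$ annihilates $\ell$, so it equals $b\chi$ for some $b\in S$. Let $\tilde b\in\Lambda$ reduce to $b$. Since $S$ is commutative, $GQ-\tilde bP'=\hbar Q'$ for some $Q'\in\Lambda^{n+1}$. Therefore
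$$\hbar Gv=GQL'=\hbar Q'L',$$
and $Gv=Q'L'$. This proves the claim.

By induction on $r$, the claim shows that $G^r$ kills every element killed by $\hbar^r$. On the other hand, part 1) of Lemma \ref{lm-unimodular}, applied to $L'$ over $E(\hbar)$, gives $C[\hbar^{-1}]=0$. As $C$ is finitely generated and $\hbar$ is central, $\hbar^rC=0$ for some $r$. So $G^rC=0$, and $g^r$ annihilates
$$C/\hbar C=S^n/S^{n+1}\ell .$$
The fibre of this $S$-module at each point of $W$ is nonzero. Hence $g$ vanishes on $W$.
\end{proof}

\section{Partial differential resultants}

We now pass to nonlinear systems and define their resultants.

\begin{definition}\label{def-generic}
A \emph{generic system of shape} $\A$ is a family
$$f_i=u_{i0}+\sum_{k=1}^{l_i}u_{ik}M_{ik}\qquad(i=0,\ldots,n),$$
where the $u_{ik}$ are $\Delta$-indeterminates over $\ff$ and, for each $i$, the $M_{ik}$ are distinct nonconstant Laurent monomials in the elements of $A_i$ whose exponent vectors span $\Q^{A_i}$. The system is \emph{dense of orders} $h_0,\ldots,h_n$ if $A_i$ consists of all derivatives of $y_1,\ldots,y_n$ of order at most $h_i$ and the $M_{ik}$ are all the nonconstant monomials in them up to some degree $d_i\geq1$.
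\end{definition}

The shape of a dense system is essential. Let $\bu$ be the family of all the coefficients, let $q$ be their number, and let $\bu'$ consist of the $u_{ik}$ with $k\geq1$. Put
$$K=\ff\langle\bu'\rangle,\qquad E=K\langle y_1,\ldots,y_n\rangle,\qquad \zeta_i=-\sum_{k\geq1}u_{ik}M_{ik}\in E .$$
The \emph{elimination ideal} $\I$ is the kernel of the $\Delta$-homomorphism $\ff\{\bu\}\to E$ that fixes $\ff\{\bu'\}$ and sends $u_{i0}$ to $\zeta_i$. It is prime. If no negative exponents occur, then
$$\I=[f_0,\ldots,f_n]\cap\ff\{\bu\},$$
because the equations $f_i=0$ simply express the $u_{i0}$ in terms of the other variables. The following definition is that of \cite{GLY,LYG} when $m=1$.

\begin{definition}
If $\I=\sat(R)$ for an irreducible $R\in\ff\{\bu\}$, we say that the resultant of $f_0,\ldots,f_n$ \emph{exists}, and we call $R$ their \emph{$\Delta$-resultant}.
\end{definition}

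\begin{example}\label{ex-two}
Let $m=2$ and $n=1$, and take linear polynomials with $A_0=\{y,\delta_1y\}$ and $A_1=\{y,\delta_2y\}$. After division by the leading coefficients, the system reads
$$\delta_1y=a_1y+b_1,\qquad \delta_2y=a_2y+b_2 .$$
Cross differentiation gives
$$(\delta_2a_1-\delta_1a_2)\,y=\delta_1b_2-\delta_2b_1+a_2b_1-a_1b_2 .$$
Substituting this value of $y$ into the system yields two conditions on the coefficients. Theorem \ref{th-main} will show that no single condition can replace them.
\end{example}

The module $\Omega_{E/K}$ is free over $D=E[\Delta]$ with basis $dy_1,\ldots,dy_n$, and
$$d\zeta_i=\sum_jL_{ij}\,dy_j,\qquad\text{where } c_{ij\alpha}=\frac{\partial\zeta_i}{\partial(\delta^\alpha y_j)} .$$
For fixed $i$, the $c_{ij\alpha}$ are linear forms in $u_{i1},\ldots,u_{il_i}$ over $\ff\langle y_1,\ldots,y_n\rangle$. Their coefficient matrix is the exponent matrix of the $M_{ik}$ with its rows and columns multiplied by nonzero elements. So these forms are linearly independent, and the family $c$ is $\Delta$-independent over $\Q$. Thus section 3 applies to $L$. We keep the notation $N$ and $W$, and put $N_t=N\cap D_t^{n+1}$.

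\begin{lemma}\label{lm-omega}
For large $t$ we have $\omega_\I(t)=qB(t)-\dim_EN_t$.
\end{lemma}

\begin{proof}
The elements of $\zeta^{[t]}$ are rational functions of $\bu'^{[t]}$ and of derivatives of the $y_j$. Their transcendence degree over $\ff(\bu'^{[t]})$ is the rank of their Jacobian matrix with respect to these derivatives. This rank is
$$\dim_ED_t^{n+1}L=(n+1)B(t)-\dim_EN_t .$$
The family $\bu'^{[t]}$ contributes a further $(q-n-1)B(t)$.
\end{proof}

As in Li's treatment of Chow forms \cite{li}, we test for a general component by Lemma \ref{lm-kolchin}.

\begin{theorem}\label{th-cyclic}
The resultant exists if and only if the $D$-module $N$ is cyclic. In that case the resultant $R$ has order exactly $J_i$ in $u_{i0}$ for every $i$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm-unimodular}, $N$ has rank one, so it is nonzero. If $N=DP$ and $s=\max_i\ord(P_i)$, then $N_t=D_{t-s}P$ has dimension $B(t-s)$ for $t\geq s$. The resultant then exists by Lemmas \ref{lm-omega} and \ref{lm-kolchin}.

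Conversely, let $\I=\sat(R)$ with $\ord(R)=s$. The same two lemmas give $\dim_EN_t=B(t-s)$ for large $t$. Put
$$P_i=\sum_\alpha\frac{\partial R}{\partial(\delta^\alpha u_{i0})}(\zeta,\bu')\,\delta^\alpha .$$
Applying $d$ to $R(\zeta,\bu')=0$ shows that $P=(P_0,\ldots,P_n)$ lies in $N_s$. A nonzero partial derivative of $R$ has order at most $s$ and is not divisible by $R$, so it is not in $\I$. Hence $\ord(P_i)$ is the order of $R$ in $u_{i0}$. Since $\I\cap\ff\{\bu'\}=\{0\}$, we have $P\neq0$. Comparing dimensions gives $N_t=D_{t-s}P$ for large $t$, so $N=DP$. The orders are now given by Lemma \ref{lm-jacobi}.
\end{proof}

\begin{lemma}\label{lm-low}
Let $e\geq0$. If $\I$ contains a nonzero polynomial of order at most $J_i+e$ in $u_{i0}$ for every $i$, then a nonzero polynomial of degree at most $e$ vanishes on $W$.
\end{lemma}

\begin{proof}
The elements $\delta^\alpha\zeta_i$ with $|\alpha|\leq J_i+e$ are algebraically dependent over $K$. A linear relation among their differentials is a nonzero $P\in N$ with $\ord(P_i)\leq J_i+e$. Apply Theorem \ref{th-limit}.
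\end{proof}

\section{The rank of the symbol matrix}

In this section we find what the condition $W=\emptyset$ imposes on the shape.

\subsection{The core of a shape}

A nonempty subset $I\subseteq\{0,\ldots,n\}$ is \emph{tight} if $|V(I)|=|I|$. A tight set is necessarily proper. A \emph{block} is a tight set in which no derivation occurs.

To \emph{delete} a block $I$ means to discard the $A_i$ with $i\in I$, and to remove from the other staircases the $y_j$ with $j\in V(I)$ together with their derivatives. The result is a shape in $n-|I|$ unknowns. It is essential: if $I'$ is a proper subset of the remaining indices, then $|V(I\cup I')|\geq|I|+|I'|$. We allow the shape with no unknowns, for which $N=D$ and $W=\emptyset$.

\begin{definition}
A \emph{core} of $\A$ is a shape without blocks obtained from $\A$ by successive deletions of blocks.
\end{definition}

\begin{lemma}\label{lm-core}
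Deleting a block changes neither $W$ nor the isomorphism class of $N$.
\end{lemma}

\begin{proof}
With the rows and the unknowns of the block listed first,
$$L=\begin{pmatrix}C&0\\ H&L^*\end{pmatrix},$$
where $L^*$ is the matrix of the smaller shape and $C$ is a square matrix over $E$. By Hall's theorem and the independence of $c$, the matrix $C$ is invertible. So $P^*\mapsto(-P^*HC^{-1},P^*)$ is an isomorphism from the module of relations of $L^*$ onto $N$. The symbol matrix has the same block form, so it loses rank exactly where the symbol matrix of $L^*$ does.
\end{proof}

\begin{lemma}\label{lm-tight}
Let $I$ and $I'$ be tight, with $I\cup I'\neq\{0,\ldots,n\}$. Then $V(I)\cap V(I')=V(I\cap I')$, and $I\cap I'$ is empty or tight.
\end{lemma}

\begin{proof}
We have
$$|I\cap I'|\leq|V(I\cap I')|\leq|V(I)\cap V(I')|=|I|+|I'|-|V(I\cup I')|\leq|I\cap I'| ,$$
so equality holds throughout.
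\end{proof}

\subsection{Symbol matrices of constant rank}

\begin{lemma}\label{lm-cycle}
Assume $W=\emptyset$, and let $\delta_ky_j\in A_i$. Then there is a tight set $T$, with $i\notin T$ and $j\in V(T)$, such that no derivation other than $\delta_k$ occurs in any minimal tight set contained in $T$.
\end{lemma}

\begin{proof}
By Hall's theorem we may renumber the rows so that $i=0$ and $y_a\in A_a$ for $a=1,\ldots,n$. Form the directed graph on $\{1,\ldots,n\}$ with an arrow $a\to b$ whenever $y_b\in A_a$. The tight sets not containing $0$ are the nonempty sets of vertices that no arrow leaves. In particular, the minimal ones are strongly connected. Let $T$ be the set of vertices reachable from $j$, including $j$.

Suppose that a minimal tight set $Q\subseteq T$ contains an index $r$ with $\delta_ly_s\in A_r$ and $l\neq k$. The arrow $r\to s$ lies on a simple cycle in $Q$, which is a loop if $r=s$. Choose a shortest path from $j$ to this cycle, and let $U$ be the set of vertices on the path or on the cycle. Each $a\in U$ has a successor $a^+$ along the path or the cycle, and $r^+=s$.

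Consider the $n+1$ polynomials $g_a=\sum_b\ell_{ab}(\xi)z_b$ in the variables $(\xi,z)$. Since the $A_a$ are staircases, we can give $c$ integer values for which
$$g_0=(\xi_k-1)z_j,\qquad g_r=z_r-\xi_lz_s,$$
$$g_a=z_a-z_{a^+}\quad(a\in U\setminus\{r\}),\qquad g_a=z_a\quad(a\notin U\cup\{0\}).$$
These vanish at the point where $\xi=(1,\ldots,1)$, $z_a=1$ for $a\in U$, and $z_a=0$ otherwise. Their differentials at this point are linearly independent. Indeed, $d\xi_k$ appears only in $dg_0$, and $d\xi_l$ only in $dg_r$. The remaining differentials are the $dz_a$ with $a\notin U$ and the $dz_a-dz_{a^+}$, and the latter correspond to the edges of a tree on $U$.

By the implicit function theorem, for all complex values of $c$ near the chosen ones, the system $\ell(\xi)z=0$ has a solution with $z\neq0$. The set of values of $c$ with this property is constructible over $\Q$. As it has nonempty interior, it contains the generic point. So $W\neq\emptyset$, a contradiction.
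\end{proof}

\begin{theorem}\label{th-rank}
If $W=\emptyset$, then at most one derivation occurs in any core of $\A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm-core} we may assume that $\A$ has no blocks. Then some derivation occurs in every tight set. Suppose that two derivations, say $\delta_1$ and $\delta_2$, occur in $\A$. For $k=1,2$, Lemma \ref{lm-cycle} provides a minimal tight set $Q_k$ in which $\delta_k$ occurs and no other derivation does.

Choose $i\in Q_1$ and $j$ with $\delta_1y_j\in A_i$. Then $i\notin Q_2$. Let $T$ be given by Lemma \ref{lm-cycle} for this $i$ and $j$. We have $j\in V(T)\cap V(Q_1)$. If $T\cup Q_1$ were a proper subset of $\{0,\ldots,n\}$, then by Lemma \ref{lm-tight} the set $T\cap Q_1$ would be tight. It does not contain $i$, so this would contradict the minimality of $Q_1$. Hence $T\cup Q_1=\{0,\ldots,n\}$.

Since $Q_2\not\subseteq Q_1$, the set $Q_2$ meets $T$. Neither $Q_2$ nor $T$ contains $i$, so $T\cap Q_2$ is tight by Lemma \ref{lm-tight}. By minimality, $Q_2\subseteq T$. This contradicts the choice of $T$, because $\delta_2$ occurs in $Q_2$.
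\end{proof}

\section{The existence criterion for partial differential resultants}

\subsection{Proof of the main theorem}

\begin{theorem}\label{th-main}
Let $f_0,\ldots,f_n$ be a generic system of essential shape $\A$, with elimination ideal $\I$, and fix any core of $\A$. The following are equivalent.
\begin{enumerate}
\item[1)] The resultant of $f_0,\ldots,f_n$ exists.
\item[2)] $\I$ is a component of some nonzero $\Delta$-polynomial.
\item[3)] $\I$ contains a nonzero polynomial of order at most $J_i$ in $u_{i0}$ for every $i$.
\item[4)] The symbol matrix has rank $n$ at every point of $\overline E^{\,m}$.
\item[5)] At most one derivation occurs in the core.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions 1) and 2) are equivalent by Lemma \ref{lm-ritt}. Theorem \ref{th-cyclic} shows that 1) implies 3). If 3) holds, Lemma \ref{lm-low} with $e=0$ gives a nonzero constant vanishing on $W$, so $W=\emptyset$ and 4) holds. By Theorem \ref{th-rank}, 4) implies 5).

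Assume 5). By Theorem \ref{th-cyclic} and Lemma \ref{lm-core}, it suffices to show that the module $N^*$ of relations of the matrix $L^*$ of the core is cyclic. The entries of $L^*$ lie in $D'=E[\delta_k]$ for some $k$. Every left ideal of the domain $D'$ is principal, so the module $N'$ of relations of $L^*$ over $D'$ is free. The ring $D$ is a free right $D'$-module, with the monomials in the other derivations as a basis. Hence $N^*\cong D\otimes_{D'}N'$ is free. Its rank is one by Lemma \ref{lm-unimodular}, so it is cyclic.
\end{proof}

For $m=1$ condition 5) always holds, in agreement with \cite{GLY,LYG}. For the direct partial analog of the systems of \cite{GLY}, the answer is the following.

\begin{cor}\label{cor-dense}
Let $m\geq2$. A dense generic system of orders $h_0,\ldots,h_n$ and of arbitrary degrees has a resultant if and only if at most one of the $h_i$ is positive.
\end{cor}

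\begin{proof}
Every polynomial involves all the unknowns, so a block consists of $n$ polynomials of order zero. If there is a block, deleting it leaves no unknowns. Otherwise at least two of the $h_i$ are positive, the shape is its own core, and all the derivations occur in it.
\end{proof}

\begin{cor}
Let $m\geq2$, and suppose that $A_i$ consists of all $\delta^\alpha y_j$ with $|\alpha|\leq h_{ij}$. Then the resultant exists if and only if $J_i=0$ for some $i$.
\end{cor}

\begin{proof}
If $J_i=0$, then $\chi_i$ is a nonzero constant and $W=\emptyset$. Conversely, suppose the resultant exists. Either all derivations or none occur in a core of this shape, so none does. If the core had $n'\geq1$ unknowns, any $n'$ of its rows would form a block. So the core has no unknowns and consists of one row $i$. The minor $\chi_i$ is then block triangular with diagonal blocks independent of $\xi$, and $J_i=0$ by \eqref{eq-deg}.
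\end{proof}

\begin{example}
The shape in Example \ref{ex-two} is its own core and involves two derivations, so there is no resultant. On the other hand, let $m=n=2$ and
$$A_0=\{y_1\},\qquad A_1=\{y_1,\delta_2y_1,y_2,\delta_1y_2\},\qquad A_2=\{y_2,\delta_1y_2\}.$$
Deleting the block $\{0\}$ leaves only $\delta_1$. So the resultant exists, although two of the polynomials have positive order and both derivations are present. Its orders in $u_{00},u_{10},u_{20}$ are $2,1,1$.
\end{example}

\subsection{Dense systems without a resultant}

We end by measuring how far a dense system is from having a resultant. Put $s=h_0+\cdots+h_n$, so that $J_i=s-h_i$.

\begin{proposition}\label{prop-excess}
Let $m\geq2$, and consider a dense generic system in which at least two orders are positive. Then every nonzero element of $\I$ has order at least
$$(s-h_i)+(s-\max_kh_k)$$
in $u_{i0}$ for some $i$.
\end{proposition}

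\begin{proof}
By Lemma \ref{lm-low} it suffices to show that a nonzero polynomial vanishing on $W$ has degree at least $\min_kJ_k$. Homogenize row $i$ of $\ell$ to degree $h_i$ with a new variable $\xi_0$. Let $\mathfrak a\subset\overline E[\xi_0,\ldots,\xi_m]$ be generated by the maximal minors, which have the positive degrees $J_0,\ldots,J_n$. A proper ideal of maximal minors of an $(n+1)\times n$ matrix has height at most $2$. So $\mathfrak a$ defines a nonempty subscheme $\widetilde W\subset\mathbb P^m$.

Now let $c$ vary in affine space. Locally over $\mathbb P^m$, the total space of these schemes is the product of the base, an affine space, and the variety of $(n+1)\times n$ matrices of rank less than $n$. The total space is therefore integral, of codimension $2$, and not contained in $\xi_0=0$. In characteristic $0$ it follows that its geometric generic fibre $\widetilde W$ is reduced, of codimension $2$, and has no component in $\xi_0=0$. By the Hilbert--Burch theorem \cite[Theorem 20.15]{eisenbud}, $\mathfrak a$ is perfect of height $2$, hence unmixed. So $\mathfrak a$ is the homogeneous ideal of the projective closure of $W$. It has no nonzero element of degree less than $\min_kJ_k$.
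\end{proof}

The bound is attained when $m=2$, $n=1$ and $h_0=h_1=1$. In that case the $12$ elements of $\zeta^{[2]}$ lie in $K(y^{[3]})$, which has transcendence degree $10$ over $K$.

\begin{proposition}\label{prop-omega}
Let $m=2$, and consider a dense generic system in which all orders equal $h\geq1$. Then
$$\omega_\I(t)=qB(t)-B(t-nh)+\binom{n+1}{2}h^2 .$$
\end{proposition}

\begin{proof}
The parts of degree $h$ of the entries of $\ell$ form a generic $(n+1)\times n$ matrix of binary forms. Loss of rank is a condition of codimension $2$, so this matrix has rank $n$ at every point of $\mathbb P^1$. Its rows therefore generate all homogeneous elements of $S^n$ of degree greater than some $t_0$. Consequently
$$D_{t+h}^n=D_t^{n+1}L+D_{t_0}^n$$
for large $t$. By Lemma \ref{lm-unimodular}, the second summand is contained in the first for large $t$. So $\dim_ED_t^{n+1}L=nB(t+h)$, and Lemma \ref{lm-omega} gives
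$$\omega_\I(t)=(q-n-1)B(t)+nB(t+h).$$
Substituting $B(t)=(t+1)(t+2)/2$ yields the stated formula.
\end{proof}

Thus, in this case, $\omega_\I$ differs from the Kolchin polynomial of a general component only in its constant term.

\section{Conclusion}

We have determined which generic systems of $n+1$ partial differential polynomials in $n$ unknowns, supported on an essential family of staircases, have a resultant. They are the systems that become ordinary once the algebraically determined unknowns are removed. The obstruction is the locus where the matrix of full symbols loses rank. The same locus forces the orders in the elimination ideal above Jacobi's bound.

Our criterion does not cover supports that are not staircases or Newton polytopes of lower dimension. New cases of existence appear there, such as the condition $\delta_2a_1=\delta_1a_2$ for the system $\delta_1y=a_1$, $\delta_2y=a_2$, and a classification remains to be found. It would also be of interest to compute $\omega_\I$ for $m\geq3$, and to treat difference and differential-difference polynomials.

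\end{document}
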